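\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,pifont}
\usepackage[hidelinks]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\PB}{\mathrm{PB}_0^{\leq k}}
\newcommand{\dens}{d^{\text{\ding{71}}}}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1}}

\title{\bfseries A short proof of the density regularity of $\{x,x+y,xy\}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

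\begin{document}
\maketitle

\begin{abstract}
\noindent For $k,s\in\N$, Richter and Tsinas constructed a subadditive density on $\N$ whose positive sets contain $\{x,x+P(y),xy^s\}$ for each integer polynomial $P$ of degree $k$ vanishing at $0$. We give a shorter proof for the same density, which also raises their correlation bound from $\delta^4$ to $\delta^3$. We then prove the existence of such a density a second time, in one page and without ergodic theory.
\end{abstract}

\tableofcontents

\section{Introduction}

Much of the Ramsey theory of sums and products has grown out of Hindman's question \cite{Hin79} on monochromatic sets $\{x,y,x+y,xy\}$, to which a positive answer was recently announced in \cite{OAI26}. Moreira \cite{Mor17} settled the case of $\{x,x+y,xy\}$ by iterating the van der Waerden theorem. Richter \cite{Ric25} later found a density, defined by averaging over dilates, that forces $\{x+y,xy\}$. Richter and Tsinas \cite{RT26} localized it to polynomial Bohr sets and reached the three-point patterns
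\[
\{x,\ x+P(y),\ xy^s\}.
\]
Our aim is to simplify the proof of their theorem.

\subsection{Statement of main results}

By a \emph{subadditive density} we mean a monotone, subadditive function $2^\N\to[0,1]$ that sends $\emptyset$ to $0$ and $\N$ to $1$.

\begin{Theorem}[{Richter--Tsinas \cite[Theorem 1.1]{RT26}}]\label{thm:RT}
For all $k,s\in\N$ there is a subadditive density on $\N$ with the following property. If $E\subseteq\N$ has positive density and $P\in\Z[y]$ has degree $k$ and $P(0)=0$, then $\{x,x+P(y),xy^s\}\subseteq E$ for some $x>y\geq2$.
\end{Theorem}

Richter and Tsinas prove this for an explicit density $\dens$, built from an ergodic mean $\beta$ and a shift-invariant mean $\gamma$ (see Section~\ref{sec:density}). Our main result concerns that same density, for every choice of the two means.

\begin{Theorem}\label{thm:main}
Let $k,s,P$ be as above, let $E\subseteq\N$, and let $\varepsilon>0$. There are $a\in\N$ and infinitely many $y\in\N$ for which $\beta$ gives mass greater than $\dens(E)^3-\varepsilon$ to the set
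\[
\big\{n\in\N:\ \{x,x+P(y),xy^s\}\subseteq E\text{ for }x=a^sn\big\}.
\]
\end{Theorem}

Finite sets have mass zero, so this implies Theorem~\ref{thm:RT}. The exponent obtained in \cite[Proposition 4.1]{RT26} is $4$.

From \cite{RT26} we keep the plan of splitting along the Kronecker factor and showing that the errors attached to different dilates are uncorrelated. Both halves of the argument become simpler.

First, the required characteristic factor statement is proved in \cite{RT26} in two cases, on auxiliary product systems. One case uses the Frantzikinakis--Kuca theorem on commuting transformations \cite{FK25}, and the other uses Kuca's theorem on algebraic complexity \cite{Ku23}. We use neither. We prove the statement directly, in one case, from the invertibility of the Vandermonde matrix of three leading coefficients.

Second, we replace the limit superior in the density by a single mean. The recurrence argument then comes down to Bessel's inequality and the inequality of arithmetic and geometric means. This removes the representation of means by F{\o}lner sequences, the fourfold iterated limits, and both uses of Ramsey's theorem.

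For $k\geq2$ our proof of Theorem~\ref{thm:main} is not elementary. It quotes the Host--Kra--Leibman reduction to nilsystems and Leibman's theorem on polynomial orbits, which belong to the general theory on which \cite{Ku23} is built. For $k=1$ neither is needed. They can also be avoided for every $k$ if one asks only for the existence of a density, as Theorem~\ref{thm:RT} does.

\begin{Theorem}\label{thm:soft}
For every $s\in\N$ there is a finitely additive probability measure $D$ on $2^\N$ that has the property in Theorem~\ref{thm:RT} for all $k$ at once, and satisfies $D(E/q)=D(E)$ for all $E\subseteq\N$ and $q\in\N$.
\end{Theorem}

This gives a second, independent proof of Theorem~\ref{thm:RT}. It consists of Moreira's induction \cite{Mor17} followed by a compactness argument. The measure $D$ is chosen with reference to the patterns themselves, so Theorem~\ref{thm:soft} says nothing about $\dens$.

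\subsection{Construction of the density}\label{sec:density}

A \emph{mean} is a positive linear functional $\beta$ on $\ell^\infty(\N)$ with $\beta(1)=1$. We also write $\E^\beta_n f(n)$ for $\beta(f)$. The mean is \emph{shift-invariant} if $\E^\beta_nf(n+1)=\E^\beta_nf(n)$ for all $f$, and \emph{ergodic} if it is an extreme point of the set of shift-invariant means.

Let $\PB$ consist of the finite intersections of sets
\begin{equation}\label{eq:bohr}
\{m\in\N:\ |z^{R(m)}-1|\leq\varepsilon\},
\end{equation}
where $|z|=1$, $\varepsilon>0$, and $R\in\Z[m]$ satisfies $R(0)=0$ and $1\leq\deg R\leq k$. It is classical that each $B\in\PB$ has bounded gaps. Hence for a shift-invariant mean $\gamma$ we can form the mean $\gamma_B(f)=\gamma(1_Bf)/\gamma(1_B)$.

\begin{Definition}[{\cite[Definition 1.7]{RT26}}]
Given $k,s\in\N$, an ergodic mean $\beta$ and a shift-invariant mean $\gamma$, put
\[
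\dens(E)=\inf_{B}\ \sup_{C\subseteq B}\ \gamma_C\big(m\mapsto\E^\beta_n1_E(m^sn)\big),
\]
where $B$ and $C$ range over $\PB$.
\end{Definition}

This is a subadditive density because $\PB$ is closed under finite intersections. We fix $k,s,\beta,\gamma$ from now on.

\subsection*{Structure of the paper}

Section~\ref{sec:prelim} proves the characteristic factor statement and constructs the mean. Section~\ref{sec:reform} reduces Theorem~\ref{thm:main} to an inequality for ergodic systems, which is proved in Section~\ref{sec:proof}. Section~\ref{sec:soft} proves Theorem~\ref{thm:soft} and can be read on its own.

\subsection*{Notation}

We write $[N]=\{1,\dots,N\}$, $\T=\R/\Z$, $e(t)=e^{2\pi it}$, $E/q=\{n:qn\in E\}$ and $TF=F\circ T$. A bounded sequence $c$ \emph{averages to} $\ell$ if $\frac1{N-M}\sum_{M\leq m<N}c(m)\to\ell$ as $N-M\to\infty$. In that case shift-invariance gives $\gamma(c)=\ell$.

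\section{Preliminaries}\label{sec:prelim}

\subsection{Measure-preserving systems and nilsystems}

All systems $(X,\mu,T)$ are invertible and live on standard probability spaces. The \emph{Kronecker factor} $\mathcal K$ is the factor whose $L^2$-space is the closed span of the eigenfunctions. A function is \emph{weak-mixing} if it is orthogonal to all eigenfunctions. This property survives conditional expectation onto a factor, since that operator is self-adjoint and commutes with $T$. It also passes from $T$ to $T^q$, since each eigenfunction of $T^q$ is a sum of eigenfunctions of $T$.

A \emph{nilmanifold} is a quotient $X=G/\Gamma$ of a nilpotent Lie group by a discrete cocompact subgroup. With its Haar measure $\mu$ and the translation $T$ by an element of $G$, it is a \emph{nilsystem}. We use the following basic facts about ergodic nilsystems; see \cite[Chapters 10 and 11]{HK18} and \cite[Section 2]{Fra08}.
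\begin{itemize}
\item[(N1)] $T$ is minimal and uniquely ergodic. If $X$ has $q$ connected components, then each of them is an ergodic nilsystem under $T^q$.
\item[(N2)] Suppose $X$ is connected. Let $G^\circ$ be the identity component of $G$, let $\g$ be its Lie algebra, and let $L=[G^\circ,G^\circ]$. Then $Y=L\backslash X$ is a torus with Lie algebra $\g/[\g,\g]$. The group $G^\circ$ acts on $Y$ by translations, and $T$ acts by a unipotent affine map.
\end{itemize}

We also quote two general theorems.

\begin{Theorem}[Host--Kra \cite{HK05a,HK05b}, Leibman \cite{Lei05a}]\label{thm:HKL}
Let $p_0,p_1,p_2\in\Z[m]$ have non-constant pairwise differences. Every ergodic system has a factor $\mathcal Z$, which is an inverse limit of nilsystems, such that
$\big|\int\prod_{i}T^{p_i(m)}F_i\,d\mu\big|$
averages to $0$ whenever $F_0,F_1,F_2\in L^\infty(\mu)$ and $\E(F_i\mid\mathcal Z)=0$ for some $i$.
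\end{Theorem}

The absolute values come from the usual device (see \cite{BHK05}) of applying \cite[Theorem 3]{Lei05a} to the functions $F_i\otimes\overline{F_i}$ on the ergodic components of $\mu\times\mu$. Indeed, if the Host--Kra seminorm of order $r+1$ of $F_i$ vanishes, then the seminorm of order $r$ of $F_i\otimes\overline{F_i}$ vanishes on almost every component.

\begin{Theorem}[Leibman \cite{Lei05b}]\label{thm:L}
Let $x$ be a point of a nilmanifold $G/\Gamma$, and let $g(u)=g_1^{R_1(u)}\cdots g_r^{R_r(u)}$, where $g_j\in G$ and the $R_j\colon\Z^2\to\Z$ are polynomials. There are a closed connected subgroup $H\leq G$ and a finite-index subgroup of $\Z^2$ such that, for each coset $\Lambda$ of the latter, the points $g(u)x$ with $u\in\Lambda$ lie in one closed $H$-orbit. Along every F{\o}lner sequence they equidistribute with respect to the $H$-invariant probability measure on that orbit.
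\end{Theorem}

\subsection{A characteristic factor for three polynomials}

The next proposition corresponds to the case of \cite[Proposition 2.3]{RT26} that is needed there. For $Q=0$ it is due to Frantzikinakis \cite{Fra08}. Taking commutators, as in Step~4, is a standard way to identify the orbit of a diagonal; compare \cite{BHK05,Lei10,Ku23}.

\begin{Proposition}\label{prop:char}
Let $p_0,p_1,p_2\in\Z[m]$ and $Q\in\R[m]$ have degree at most $k$. Suppose that the coefficients $c_0,c_1,c_2$ of $m^k$ in $p_0,p_1,p_2$ are distinct. If $(X,\mu,T)$ is ergodic, $F_0,F_1,F_2\in L^\infty(\mu)$, and $F_1$ is weak-mixing, then
\begin{equation}\label{eq:corr}
e(Q(m))\int T^{p_0(m)}F_0\cdot T^{p_1(m)}F_1\cdot T^{p_2(m)}F_2\,d\mu
\end{equation}
averages to $0$.
\end{Proposition}

\begin{proof}
\emph{Step 1: reduction to a connected nilsystem.}
By Theorem~\ref{thm:HKL} and $L^2$-approximation, we may replace the $F_i$ by their conditional expectations on a nilsystem factor. So let $X$ be a nilsystem, with $q$ components. We treat each component and each progression $qm+r$ separately. We have $p_i(qm+r)=q\tilde p_i(m)+p_i(r)$, where the coefficient of $m^k$ in $\tilde p_i\in\Z[m]$ is $q^{k-1}c_i$. The hypotheses therefore hold for $T^q$, the $\tilde p_i$, and the restrictions of the $T^{p_i(r)}F_i$ to the component. Thus we may assume that $X=G/\Gamma$ is connected. We use the notation of (N2), and take the image of $x_0=\Gamma$ as the origin of $Y$.

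\step{Step 2: the limit as an integral.}
Apply Theorem~\ref{thm:L} to
\[
z(n,m)=\big(T^{n+p_0(m)}x_0,\ T^{n+p_1(m)}x_0,\ T^{n+p_2(m)}x_0,\ Q(m)\big)\in X^3\times\T.
\]
We obtain a connected group $H\leq (G^\circ)^3\times\R$ and an $H$-invariant measure for each coset. Let $\bar\nu$ be the average of these finitely many measures. Average over boxes that are much longer in $n$ than in $m$, and use unique ergodicity. This shows that the three marginals of $\bar\nu$ on $X$ equal $\mu$, and that \eqref{eq:corr} averages to $\int F_0\otimes F_1\otimes F_2\otimes e\,d\bar\nu$ when the $F_i$ are continuous. By approximation the same holds for bounded $F_i$. It is therefore enough to fix one coset $\Lambda$, with measure $\nu$, and show that
\[
I(F_0,F_1,F_2):=\int F_0\otimes F_1\otimes F_2\otimes e\,d\nu=0.
\]

\step{Step 3: invariant characters.}
Regard a character $\chi$ of $Y$ as a function on $X$. By (N2), $\chi(T^nx_0)=e(\phi(n))$ for a real polynomial $\phi$ with $\phi(0)=0$. Reducing its coefficients modulo $\Q$ gives a polynomial $\phi_\chi$ over the $\Q$-vector space $\R/\Q$, which depends only on $\chi$. The homomorphism $\chi\mapsto\phi_\chi$ is injective: if $\phi_\chi=0$, then $\chi$ takes finitely many values on a dense subset of the connected space $X$.

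Suppose that $\chi_0\otimes\chi_1\otimes\chi_2\otimes e^l$ is $H$-invariant, where $l\in\{0,1\}$. Then it is constant on $z(\Lambda)$. A real polynomial that is integer-valued on $\Lambda$ has rational coefficients, so
\begin{equation}\label{eq:relation}
\sum_{i}\phi_{\chi_i}(n+p_i(m))+lQ(m)\quad\text{is a constant polynomial over }\R/\Q.
\end{equation}
Let $d$ be the largest degree of the $\phi_{\chi_i}$, let $\alpha_i$ be the coefficient of $n^d$ in $\phi_{\chi_i}$, and suppose $d\geq2$. Give $n$ weight $k$ and $m$ weight $1$. Since $\deg Q<2k$, the part of \eqref{eq:relation} of weight $dk$ is $\sum_i\alpha_i(n+c_im^k)^d$. It must vanish, and hence
\[
\sum_ic_i^t\alpha_i=0\qquad(t=0,1,2).
\]
The Vandermonde matrix $(c_i^t)$ is invertible over $\Q$. So all the $\alpha_i$ vanish, contrary to the choice of $d$. Therefore $\phi_{\chi_i}(n)=\theta_in$ for some $\theta_i\in\R/\Q$. This has two consequences.
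\begin{itemize}
\item[(a)] $\chi_1$ is orthogonal to $F_1$. Indeed, for a suitable $q\in\N$ the function $T^q\chi_1/\chi_1$ is constant on the dense orbit of $x_0$, so $\chi_1$ is an eigenfunction of $T^q$.
\item[(b)] If $l=0$, then $\chi_0\chi_1\chi_2=\chi_0^{c_0}\chi_1^{c_1}\chi_2^{c_2}=1$. Indeed, the coefficients of $n$ and $m^k$ in \eqref{eq:relation} give $\sum_i\theta_i=\sum_ic_i\theta_i=0$, and $\chi\mapsto\phi_\chi$ is injective.
\end{itemize}

\step{Step 4: $H$ contains $L^3\times\{0\}$.}
The image of $H$ in the torus $Y^3$ is closed, because $H$ has a compact orbit. By (b) and duality, this image contains $(y,y,y)$ and $(c_0y,c_1y,c_2y)$ for all $y\in Y$. Let $\g=\g_1\supseteq\g_2\supseteq\cdots$ be the lower central series, let $\h$ be the Lie algebra of $H$, and identify $\g^3$ with $\g^3\times\{0\}$. For every $v\in\g$ and $t\in\{0,1\}$, we conclude that $\h$ has an element congruent to $(c_0^tv,c_1^tv,c_2^tv)$ modulo $\g_2^3\times\R$.

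An iterated bracket of $j\geq2$ such elements has last coordinate $0$, and the exponents $t$ add up. Consequently
\[
(c_0^tw,c_1^tw,c_2^tw)\in\h+\g_{j+1}^3\qquad(w\in\g_j,\ t=0,1,2).
\]
The same Vandermonde matrix now gives $\g_j^3\subseteq\h+\g_{j+1}^3$ for all $j\geq2$. Since $\g$ is nilpotent, $\g_2^3\subseteq\h$, as required.

\step{Step 5: conclusion.}
The marginals of $\nu$ on $X$ are bounded by a multiple of $\mu$. So in each argument $I$ is a bounded functional on $L^2(\mu)$, and by Step~4 this functional is $L$-invariant. We may therefore replace each $F_i$ by its projection $\E(F_i\mid Y)$ onto the $L$-invariant functions. Expand these projections in characters, one argument at a time. Since $\nu$ is $H$-invariant, $I(\chi_0,\chi_1,\chi_2)=0$ unless $\chi_0\otimes\chi_1\otimes\chi_2\otimes e$ is $H$-invariant. In that case $\chi_1$ does not occur in the expansion of $\E(F_1\mid Y)$, by (a).
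\end{proof}

\begin{Remark}
For $k=1$, the classical double recurrence argument (compare \cite{Fur77}) replaces this proof. We may assume $p_0=0$ and $p_i(m)=c_im$. Put $u_m=e(Q(m))T^{c_1m}F_1\cdot T^{c_2m}F_2$. By the mean ergodic theorem, $\langle u_{m+h},u_m\rangle$ averages to a number of modulus at most $\|F_2\|_\infty^2\|\Pi(\overline{F_1}\,T^{c_1h}F_1)\|_2$, where $\Pi$ projects onto the $T^{c_2-c_1}$-invariant functions. By ergodicity $\Pi$ has finite rank. As $F_1$ is weak-mixing, the bound averages to $0$ in $h$, and van der Corput's lemma finishes the proof.
\end{Remark}

\subsection{Means concentrated on Bohr sets}

Let $\mathcal N$ be the space of $c\in\ell^\infty(\N)$ such that $\E^\gamma_mc(m)e(Q(m))=0$ for all $Q\in\R[m]$ of degree at most $k$. We call a mean $\lambda$ a \emph{Bohr mean} if it vanishes on $\mathcal N$ and $\lambda(1_B)=1$ for every $B\in\PB$.

Every $q\N$ belongs to $\PB$. So a Bohr mean can be applied to a bounded sequence that is defined only on some $q\N$, and it vanishes on sequences that tend to $0$.

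\begin{Lemma}\label{lem:mean}
For every real $f\in\ell^\infty(\N)$ there is a Bohr mean $\lambda$ with $\lambda(f)\geq\inf_B\sup_{C\subseteq B}\gamma_C(f)$.
\end{Lemma}

\begin{proof}
Call the right-hand side $\delta$. For $B\in\PB$ and $j\in\N$, choose $C\subseteq B$ in $\PB$ with $\gamma_C(f)>\delta-1/j$. Let $\lambda$ be a weak$^*$ cluster point of the net of these $\gamma_C$, as $B$ shrinks and $j$ grows. Then $\lambda(f)\geq\delta$, and $\lambda(1_B)=1$ for all $B$.

It remains to see that each $\gamma_C$ vanishes on $\mathcal N$. For this it suffices that $\mathcal N$ be stable under multiplication by the indicator function of a set \eqref{eq:bohr}. It is clearly stable under multiplication by trigonometric polynomials in $z^{R(m)}$. If $z$ is a root of unity, the indicator function is such a polynomial. Otherwise $z^{R(m)}$ is well distributed on the circle, by Weyl's theorem. The indicator function is then a limit of such polynomials in the seminorm $\gamma(|\cdot|)$, which is enough.
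\end{proof}

\section{Dynamical reformulation}\label{sec:reform}

Fix $P\in\Z[y]$ of degree $k$ with $P(0)=0$, and put
\[
P_a(m)=a^{-s}P(m/a).
\]
This is an integer when $a^{s+1}\mid m$. The leading coefficients of $P_1,P_2,\dots$ are non-zero and distinct. The following sharpens \cite[Theorem 3.2]{RT26}.

\begin{Theorem}\label{thm:dyn}
Let $\lambda$ be a Bohr mean, let $(X,\mu,T)$ be ergodic, and let $F_m\colon X\to[0,1]$, $m\in\N$, be measurable. Put $\delta=\E^\lambda_m\int F_m\,d\mu$. Then
\[
\E^\lambda_a\,\E^\lambda_m\int F_a\cdot T^{P_a(m)}F_a\cdot F_m\,d\mu\ \geq\ \delta^3.
\]
\end{Theorem}

Equality holds when the functions $T^nF_m$ are independent and all have integral $\delta$, so the bound is optimal.

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Theorem~\ref{thm:dyn}]
We use Furstenberg's symbolic model. On $X=\{0,1\}^{\N\times\Z}$ let $(Tx)(m,n)=x(m,n+1)$ and $F_m(x)=x(m,0)$. Define $\omega\in X$ by $\omega(m,n)=1_E(m^sn)$, and define a $T$-invariant probability measure $\mu$ by
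\[
\int U\,d\mu=\E^\beta_nU(T^n\omega)\qquad(U\in C(X)).
\]

To see that $\mu$ is ergodic, suppose that an invariant set $A$ has measure $t\in(0,1)$. Choose continuous $U_j\colon X\to[0,1]$ tending to $1_A$ in $L^1(\mu)$. Then
\[
\beta'(f)=\lim_{j\to\infty}\E^\beta_nf(n)U_j(T^n\omega)
\]
exists for every $f\in\ell^\infty(\N)$, and we have $0\leq\beta'\leq\beta$ and $\beta'(1)=t$. The functional $\beta'$ is shift-invariant because $\|TU_j-U_j\|_1\to0$. Thus $\beta$ is a convex combination of the invariant means $\beta'/t$ and $(\beta-\beta')/(1-t)$, and extremality forces $\beta'=t\beta$. Evaluating at $n\mapsto U_i(T^n\omega)$ and letting $i\to\infty$ gives $t=t^2$, a contradiction.

Since $\int F_m\,d\mu=\E_n^\beta1_E(m^sn)$, Lemma~\ref{lem:mean} provides a Bohr mean for which $\delta\geq\dens(E)$. By Theorem~\ref{thm:dyn}, there are $a\in\N$ and infinitely many $m\in a^{s+1}\N$ such that
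\[
\E^\beta_n\,1_E(a^sn)\,1_E\big(a^sn+P(m/a)\big)\,1_E(m^sn)
=\int F_a\cdot T^{P_a(m)}F_a\cdot F_m\,d\mu>\dens(E)^3-\varepsilon.
\]
Take $y=m/a$.
\end{proof}

\section{Proof of the dynamical theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:dyn}]
Write $F_a=K_a+W_a$, where $K_a=\E(F_a\mid\mathcal K)$. Then $0\leq K_a\leq1$, $|W_a|\leq1$, and $W_a$ is weak-mixing.

\step{The weak-mixing part.}
On bounded sequences of real functions in $L^2(\mu)$, each defined on some $q\N$, consider the semi-inner product
\[
\langle V,V'\rangle=\E^\lambda_m\int V(m)V'(m)\,d\mu.
\]
The sequences $V_a(m)=F_a\cdot T^{P_a(m)}W_a$ and $F(m)=F_m$ have norm at most $1$. Let $a\neq b$ and $q=(ab)^{s+1}$. Then $\langle V_a,V_b\rangle=\lambda(c)$, where
\[
c(m)=\int F_aF_b\cdot T^{P_a(m)}W_a\cdot T^{P_b(m)}W_b\,d\mu
\]
for $m\in q\N$, and $c(m)=0$ otherwise. Proposition~\ref{prop:char}, applied to the polynomials $0$, $P_a(qm)$ and $P_b(qm)$, shows that $c\in\mathcal N$. So the $V_a$ are pairwise orthogonal, and Bessel's inequality gives $\sum_a\langle V_a,F\rangle^2\leq1$. In particular $\langle V_a,F\rangle\to0$, and hence
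\begin{equation}\label{eq:wm}
\E^\lambda_a\,\E^\lambda_m\int F_a\cdot T^{P_a(m)}W_a\cdot F_m\,d\mu=0.
\end{equation}

\step{The structured part.}
If $TU=e(\theta)U$ and $a^{s+1}\mid m$, then $T^{P_a(m)}U=z^{R(m)}U$, with $z=e(\theta/a^{k+s})$ and $R=a^{k+s}P_a\in\Z[m]$. As $\lambda$ gives full mass to the sets \eqref{eq:bohr}, we get $\E^\lambda_m\|T^{P_a(m)}U-U\|_2=0$. By linearity and approximation, the same holds for $U=K_a$.

Let $\Phi\in L^2(\mu)$ represent the functional $U\mapsto\E^\lambda_m\int UF_m\,d\mu$, so that $0\leq\Phi\leq1$. By \eqref{eq:wm} and the previous paragraph, the quantity to be bounded equals
\[
\E^\lambda_a\int F_aK_a\Phi\,d\mu.
\]
We estimate it as in the proof of Chu's inequality \cite[Lemma 1.6]{Chu11}. For $\eta>0$,
\[
\int\frac{F_a}{K_a+\eta}\,d\mu=\int\frac{K_a}{K_a+\eta}\,d\mu\leq1,
\qquad
\E^\lambda_a\int\frac{F_a}{\Phi+\eta}\,d\mu=\int\frac{\Phi}{\Phi+\eta}\,d\mu\leq1.
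\]
The inequality of arithmetic and geometric means gives
\[
(K_a+\eta)(\Phi+\eta)+\frac{\delta^3}{K_a+\eta}+\frac{\delta^3}{\Phi+\eta}\geq3\delta^2.
\]
Multiply by $F_a$, integrate, and apply $\E^\lambda_a$. We obtain
\[
\E^\lambda_a\int F_a(K_a+\eta)(\Phi+\eta)\,d\mu\geq3\delta^3-2\delta^3=\delta^3,
\]
and it remains to let $\eta\to0$.
\end{proof}

\section{A combinatorial proof of the existence statement}\label{sec:soft}

A set $A\subseteq\N$ is \emph{piecewise syndetic} if $\bigcup_{t\in[r]}(A-t)$ contains arbitrarily long intervals for some $r$. In any finite partition of such a set, some cell is piecewise syndetic \cite[Theorem 1.24]{Fur81}.

We use the polynomial van der Waerden theorem \cite{BL96}, which has an elementary proof \cite{Wal00}. After rescaling the variable and applying compactness, it reads as follows. For every finite $\mathcal P\subseteq z\Q[z]$ and $r\in\N$ there is $N$ such that each $r$-coloring of $[N]$ has a monochromatic set $\{u\}\cup\{u+p(z):p\in\mathcal P\}$ with $z\in\{2,\dots,N\}$. The next lemma is a well-known consequence.

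\begin{Lemma}\label{lem:ps}
If $A$ is piecewise syndetic and $\mathcal P\subseteq z\Q[z]$ is finite, then for some integer $z\geq2$ the set $\{n\in A: n+p(z)\in A\text{ for all }p\in\mathcal P\}$ is piecewise syndetic.
\end{Lemma}

\begin{proof}
Take $r$ and $N$ as above. The set of $n$ with $n+[N]\subseteq\bigcup_{t\in[r]}(A-t)$ contains arbitrarily long intervals. For each such $n$, color $u\in[N]$ by some $t\in[r]$ with $n+u+t\in A$, and record the parameters $(t,u,z)$ of a monochromatic set. One triple is recorded for a piecewise syndetic set of $n$. Translate that set by $u+t$.
\end{proof}

The induction below is Moreira's \cite{Mor17}. That his method extends to $s\geq2$ is remarked in \cite{RT26}.

\begin{proof}[Proof of Theorem~\ref{thm:soft}]
Call a set \emph{deficient} if, for some $P\in y\Q[y]$, it contains no $\{x,x+P(y),xy^s\}$ with integers $x>y\geq2$. We claim that finitely many deficient sets cannot cover $\N$.

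Suppose that $\N=E_1\cup\dots\cup E_r$, where $E_t$ is deficient for the polynomial $R_t$. Start from $a_0=1$ and $A_0=\N$. For $j=1,\dots,r+1$, apply Lemma~\ref{lem:ps} to $A_{j-1}$ and the polynomials
\[
z\mapsto a_i^{-s}R_t(a_{j-1}z/a_i)\qquad(0\leq i<j,\ t\in[r]),
\]
and put $a_j=a_{j-1}z$. Inside the set given by the lemma, choose a piecewise syndetic $A_j$ such that $a_j^sA_j\subseteq E_{t_j}$ for some $t_j\in[r]$.

There are $1\leq i<j\leq r+1$ with $t_i=t_j=:t$. Put $y=a_j/a_i\geq2$, pick $n\in A_j$ with $n>y$, and put $x=a_i^sn$. Both $n$ and $n+a_i^{-s}R_t(y)$ lie in $A_{j-1}\subseteq A_i$, so $x$ and $x+R_t(y)$ lie in $E_t$. So does $xy^s=a_j^sn$. This contradiction proves the claim.

By the claim, some ultrafilter $\mathcal U$ on $\N$ contains no deficient set. Let $\kappa$ be an invariant mean on the commutative semigroup $(\N,\cdot)$, and define
\[
D(E)=\E^\kappa_q\,1_{\mathcal U}(E/q).
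\]
This is a finitely additive, dilation-invariant probability measure. If $D(E)>0$, then some $E/q$ is not deficient. For any $P\in y\Z[y]$, that set contains $\{x,x+P(y)/q,xy^s\}$ with $x>y\geq2$. Multiplying by $q$ gives the required pattern in $E$.
\end{proof}

\end{document}
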